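# Higher-order reinforcement learning beyond monotonicity: an exact temperature threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Pavel proved that discounted reinforcement learning, with or without a passive filter, converges in a $\mu$-hypomonotone game when the temperature $\epsilon$ exceeds $\mu$. We construct explicit passive filters under which their scheme is globally exponentially stable, assuming only a nonsingularity condition. For polymatrix games, including all two-player games, the threshold $\mu$ is replaced by a number $\rho\le\mu/2$ that depends only on real eigenvalues. Up to adding constants to the payoffs of actions, $\rho$ is the exact threshold for global stability in each game. Averaging several discounted scores attains the same threshold in every finite game. We obtain convergence at every temperature in Shapley's game, Jordan's game, unstable rock–paper–scissors, and an open set of bimatrix games containing the generic zero-sum games.

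## 1. Setting and previous results

Let $\Delta\subset\mathbb R^n$ be the product of the players' simplices and $\Delta^\circ$ its relative interior. Let $T$ be its tangent space and $\Pi$ the orthogonal projection onto $T$. Norms are Euclidean unless marked otherwise.

The payoff vector $U(x)$ is that of a finite game. More generally, it may be any $C^1$ map near $\Delta$, which includes single-population games. Fix $L,\mu\ge0$ such that, on $\Delta$,
$$|U(x)-U(y)|\le L|x-y|,\qquad \langle U(x)-U(y),x-y\rangle\le\mu|x-y|^2. \tag{1}$$

Let $\sigma$ be the playerwise softmax at temperature $\epsilon>0$. It is the gradient of a convex function and is $1/\epsilon$-Lipschitz. At $x=\sigma(z)$ its Jacobian is $S(x)/\epsilon$, where $S(x)$ is block diagonal with blocks $\operatorname{diag}(x^p)-x^p(x^p)^\top$.

A *logit equilibrium*, or Nash distribution, solves $x=\sigma(U(x))$. Equivalently, it is a zero of
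$$F(x)=\Pi\big(\epsilon\log x-U(x)\big).$$
We regard $DF(x)$ as an operator on $T$.

Gao and Pavel [1] study the scheme
$$\dot z=\gamma\big(U(x)-z-v\big),\qquad x=\sigma(z). \tag{2}$$
Here each player obtains $v^p$ by passing her own strategy $x^p$ through a linear filter. Throughout, a *filter* has a Hurwitz state matrix and a proper transfer function $H$ with $H(0)=0$. The rest points of (2) then correspond to the logit equilibria. A filter is *scalar* if $H(s)=h(s)I$.

Theorems 1 and 2 of [1] prove convergence when $\epsilon>\mu$, for $H=0$ and for passive (positive real) $H$ respectively. Their example is $h(s)=Ks/(s+a)$. Their simulations suggest that filters enlarge the class of games in which learning converges, but the two theorems have the same threshold.

The best related results I know are these.

* **Global convergence through monotonicity.** The sharp bound $\|S(x)\|\le1/2$ improves the condition of [1] to $\epsilon>\mu/2$. Wang [2] uses this bound to obtain sharp norm thresholds for affine logit systems. First-order learning also converges under hypomonotonicity relative to entropy [3], in weighted zero-sum and weighted monotone games [4, 5], and under influence or network bounds on the temperature [5, 6]. Each of these hypotheses makes $F$ strongly monotone after the players' blocks are multiplied by positive weights.
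* **Special games.** First-order learning converges in potential games [7]. Leslie and Collins [8] obtain convergence in Shapley's game and in $N$-player matching pennies with a different algorithm, in which the players learn on different time scales.
* **Higher-order learning outside monotone games.** Shamma and Arslan [9] and Toonsi and Shamma [10] stabilize mixed equilibria *locally*. Obstructions to stabilization appear in [10, 11].

Our results give a general global criterion that requires neither monotonicity of $F$ nor a potential. All players use the same rule.

## 2. Results

For $\theta\ge0$ and $c\in\Delta$, an *anchored equilibrium* is a logit equilibrium of the payoff $U(x)-\theta(x-c)$. Thus it solves $F(x)+\theta(x-c)=0$. Our hypothesis is:

> **(R)** For all $\theta\ge0$ and $c\in\Delta$, the operator $DF(x)+\theta I$ is nonsingular at every anchored equilibrium $x$.

Let $\kappa$ be the infimum of the least singular values of these operators.

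Condition (R) holds whenever no $DF(x)$ has an eigenvalue on the ray $(-\infty,0]$. In particular it holds under every hypothesis in the first item above. Indeed, if a playerwise weighting of $DF(x)$ has positive definite symmetric part, so does the same weighting of $DF(x)+\theta I$.

**Theorem 1.** *Assume (R). Then $\kappa>0$ and there is a unique logit equilibrium $x^*$. Given $\gamma>0$, choose $K$, an integer $m$, and $a$ with*
$$0<K\le\frac\kappa2,\qquad m\ge1+\frac\mu K,\qquad 0<a\le\frac{\gamma K}{200(L+mK)}, \tag{3}$$
*and put $a_j=100^{\,j-m}a$. Consider (2) with the passive scalar filter*
$$h(s)=\sum_{j=1}^m\frac{Ks}{s+a_j},\qquad\text{that is,}\qquad v=K\sum_{j=1}^m(x-\xi_j),\quad \dot\xi_j=a_j(x-\xi_j). \tag{4}$$
*The rest point $z=U(x^*)$, $\xi_j=x^*$ is globally exponentially stable, with rate at least $a_1/16$.*

Next define
$$\rho=\sup\{\lambda\ge0:\ \lambda\text{ is a real eigenvalue of }S(x)DU(x)\text{ for some }x\in\Delta^\circ\}.$$
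A *shift* of the game replaces $U$ by $U+b$, giving each action a constant bonus. Shifts change neither $\mu$ nor $\rho$.

The first-order scheme of [1] is the case $m=0$ of the *averaged scheme*
$$\dot z_j=\gamma_j\big(U(x)-z_j\big)\quad(0\le j\le m),\qquad x=\sigma\Big(\sum_j\pi_jz_j\Big), \tag{5}$$
where $\gamma_j,\pi_j>0$ and $\sum_j\pi_j=1$.

**Theorem 2 (all finite games).** *We have $\rho\le\mu/2$.*

1. *If $\epsilon>\rho$, the logit equilibrium is unique, and its rest point is globally exponentially stable under some scheme (5).*
2. *If $\epsilon<\rho$, some shift of the game has a logit equilibrium that is linearly unstable under every scheme (5).*

For affine payoffs, the original scheme (2) attains this threshold, and the converse is stronger.

**Theorem 3 (polymatrix games).** *Let $U(x)=\Phi x+b$.*

1. *If $\epsilon>\rho$, then (R) holds. A single filter (4) gives global exponential stability of (2) for every $b$.*
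2. *If $\epsilon<\rho$, then for some $b$ there are several logit equilibria, one of which is linearly unstable under every filter. For this $b$, no dynamics that has all logit equilibria as rest points has a globally attracting equilibrium.*

**Corollary 4.** *Theorem 1 applies at every temperature $\epsilon>0$ in the following games.*

1. *Bimatrix games $(A,B)$ with $\det\hat A\,\det(-\hat B)\ge0$ in every square subgame. Here $\hat A_{ij}=A_{ij}-A_{ij_0}-A_{i_0j}+A_{i_0j_0}$, where $i_0,j_0$ are reference actions of the subgame and $i,j$ range over its other actions; $\hat B$ is defined likewise. This class contains an open neighbourhood of almost every zero-sum game.*
2. *Two-action games on a directed cycle with an odd number of anticoordinating players, including Jordan's game.*
3. *One- and two-population rock–paper–scissors with win $1$ and any loss $l\ge0$, including Shapley's game ($l=0$).*
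4. *All the games simulated in the nine examples of [1].*

The gap between $\rho$ and $\mu/2$ is not a constant factor. Jordan's game has actions $s_p=\pm1$ and payoffs $s_1s_2,\ s_2s_3,\ -s_3s_1$. Its matrix $\Phi$ has eigenvalues $-2$ and $1\pm i\sqrt3$ on $T$, and $\mu=1$. At the uniform equilibrium $S=\Pi/2$, so first-order learning is unstable for every $\epsilon<\mu/2$. Yet $\rho=0$. This proves the advantage of passive filters that [1] observed numerically.

Finally, the order must be allowed to grow, and uniqueness of equilibrium cannot replace (R).

**Theorem 5.**

1. *For every $m$ and $\epsilon$, there is a polymatrix game with $\rho=0$ whose logit equilibrium is linearly unstable under every scalar filter of order at most $m$.*
2. *There is a six-player game whose logit equilibrium at $\epsilon=1$ is unique and is linearly unstable under all filters, even player-dependent ones.*

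The filter in Theorem 1 is tuned using bounds on $L$, $\mu$ and $\kappa$. Its guaranteed rate is exponentially small in $\mu/\kappa$, and I make no claim of computational efficiency.

**Method.** Each term of (4) acts as a proximal anchor. All the anchors together make the problem monotone, and each slower anchor removes a small part of this regularization. Proximal steps for nonmonotone problems appear in [12], and nested regularization for convex problems in [13]. The Bregman storage function is that of [1]. The minor conditions are in the spirit of Gale and Nikaidô [14], and the real-root instability argument is standard; see [11].

## 3. A tracking estimate

We treat Theorems 1 and 2 together, using a compact convex set $X$, a choice map $\phi$ and a payoff $V$.

* **Case I.** Take $X=\Delta$, $\phi=\sigma$, $V=U$, and $F$ as above.
* **Case II.** Take $X$ to be a closed ball containing $U(\Delta)$, with $\phi=\mathrm{id}$, $V=U\circ\sigma$ and $F=\mathrm{id}-V$. Replace both $L$ and $\mu$ by $L/\epsilon$.

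In both cases $\phi=\nabla\ell$ is Lipschitz, $\ell$ is convex, and $V$ satisfies (1) on $X$. For $\theta\ge0$ and $c\in X$, the anchored equation is
$$y=\phi\big(V(y)-\theta(y-c)\big),\qquad\text{equivalently}\qquad F(y)+\theta(y-c)=0. \tag{6}$$

**Lemma 6.** *Suppose $DF(y)+\theta I$ is nonsingular at every solution of (6), for all $\theta$ and $c$. Then the infimum $\kappa$ of its least singular value is positive. Equation (6) has a unique solution $J_\theta(c)\in X$, and $J_\theta$ is $C^1$ and $(\theta/\kappa)$-Lipschitz.*

*Proof.* Solutions exist by Brouwer's theorem and lie in $X$. In Case II, write the equation as $y=(V(y)+\theta c)/(1+\theta)$ to see this.

For $\theta\ge\mu+1$, the map $F+\theta I$ is $1$-strongly monotone. The solution is then unique, and the least singular value is at least $1$.

For $\theta$ in a compact interval, the solution triples $(y,\theta,c)$ form a compact set. In Case I this holds because the argument of $\sigma$ is bounded, so $y$ stays away from the boundary. Hence $\kappa>0$.

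By compactness and the implicit function theorem, the number of solutions is finite and locally constant in $(\theta,c)$. It therefore equals one. Finally, $DJ_\theta=\theta(DF+\theta I)^{-1}$, and $X$ is convex. ∎

Write $x^*$ for the solution at $\theta=0$, and put $z^*=V(x^*)$.

**Proposition 7.** *Assume the hypothesis of Lemma 6 and choose parameters as in (3). Let $d$ be continuous, and suppose*
$$\dot z=\gamma\Big(V(x)-z-K\sum_j(x-\eta_j)+d\Big),\qquad \dot\eta_j=a_j(x-\eta_j),\qquad x=\phi(z),$$
*with $\eta_j(0)=x^*$ and $x(t),\eta_j(t)\in X$ for all $t\ge0$. Then*
$$|z(t)-z^*|^2+\sum_j|\eta_j(t)-x^*|^2\le C\Big(e^{-a_1t/8}|z(0)-z^*|^2+\int_0^te^{-a_1(t-\tau)/8}|d(\tau)|^2\,d\tau\Big),$$
*where $C$ is independent of $z(0)$ and $d$.*

*Proof.* **Step 1: intermediate equilibria.** Put $y_0=x^*$. For $1\le j\le m$, let $y_j=J_{jK}\big((\eta_1+\dots+\eta_j)/j\big)$. This is the unique solution of
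$$F(y_j)+K\sum_{i\le j}(y_j-\eta_i)=0.$$
By Lemma 6, $y_j$ is Lipschitz in each $\eta_i$ with constant $K/\kappa\le\frac12$. If $\eta_j$ is replaced by $y_{j-1}$, the solution becomes $y_{j-1}$. Define
$$e_j=\eta_j-y_{j-1}\quad(1\le j\le m),\qquad e_{m+1}=x-y_m.$$
Then
$$|y_j-y_{j-1}|\le\tfrac12|e_j|,\qquad |\dot y_j|\le\tfrac12\sum_{i\le j}|\dot\eta_i|. \tag{7}$$
Since $x-\eta_j+e_j=e_{m+1}+\sum_{i=j}^m(y_i-y_{i-1})$, we also have
$$|x-\eta_j+e_j|\le\tfrac12|e_j|+\sum_{i>j}|e_i|. \tag{8}$$

**Step 2: the filter states.** Set
$$r_j=10^{\,j-m-1}|e_j|,\qquad r=r_{m+1}=|x-y_m|,\qquad E^2=\sum_{j=1}^{m+1}r_j^2.$$
For $j\le m$, define
$$f_j=\sum_{i>j}10^{\,j-i}r_i,\qquad g_j=10^{\,j-m-1}|x-\eta_j|,\qquad k_j=\tfrac12\sum_{i<j}10^{\,i-j}g_i.$$
By (8), $g_j\le\frac32r_j+f_j$. Young's convolution inequality and $\sum_{i\ge1}10^{-i}=1/9$ give
$$|f|\le E/9,\qquad |g|\le 9E/5,\qquad |k|\le E/10.$$
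Also $|\dot\eta_i|=10a\cdot10^{\,i-m}g_i$. Together with (7), this yields
$$\sum_i|\dot\eta_i|\le20aE,\qquad |\dot y_m|\le10aE,\qquad 10^{\,j-m-1}\frac{|\dot y_{j-1}|}{a_j}\le k_j. \tag{9}$$

Let $W_1=\sum_{j\le m}r_j^2/(2a_j)$. Since $\dot e_j=a_j(x-\eta_j)-\dot y_{j-1}$, inequalities (8) and (9) give
$$\dot W_1\le\sum_{j\le m}r_j\big(-\tfrac12r_j+f_j+k_j\big)\le-\tfrac14E^2+\tfrac12r^2. \tag{10}$$

**Step 3: the scores.** Put $\Lambda=L+mK$ and $\delta=a\Lambda/(\gamma K)$. Then $\Lambda\ge K$ and $a/\gamma\le\delta\le1/200$. Define
$$\bar z=V(y_m)-K\sum_j(y_m-\eta_j),\qquad w=z-\bar z,\qquad \omega=|w|/\Lambda.$$
By (6), $\phi(\bar z)=y_m$. By (9), $|\dot{\bar z}|\le30a\Lambda E$. Moreover,
$$\dot z=\gamma(-w+q+d),\qquad q=V(x)-V(y_m)-mK(x-y_m).$$
By (1) and (3), $|q|\le\Lambda r$ and $\langle q,x-y_m\rangle\le-Kr^2$. Therefore
$$\frac{d}{dt}\frac{\omega^2}{2\gamma}\le-\omega^2+\omega r+\frac{\omega|d|}K+30\delta E\omega. \tag{11}$$

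Let $D=\ell(z)-\ell(\bar z)-\langle y_m,w\rangle$. Convexity gives
$$0\le D\le\langle x-y_m,w\rangle\le\Lambda r\omega.$$
Differentiating gives $\dot D=\langle x-y_m,\dot z\rangle-\langle\dot y_m,w\rangle$. Hence
$$\frac{2\dot D}{\gamma K}\le-2r^2+\frac{2r|d|}K+20\delta E\omega. \tag{12}$$

**Step 4: the Lyapunov function.** Let
$$W=W_1+\frac{\omega^2}{2\gamma}+\frac{2D}{\gamma K}.$$
Add (10)–(12). Use $\omega r\le(\omega^2+r^2)/2$ and $50\delta E\omega\le(E^2+\omega^2)/8$. This gives
$$\dot W\le-\tfrac18E^2-r^2-\tfrac38\omega^2+(2r+\omega)\frac{|d|}K\le-\tfrac18(E^2+\omega^2)+\frac{2|d|^2}{K^2}.$$
Since $1/\gamma\le\Lambda/(\gamma K)\le1/(200a_1)$, we have $W\le(E^2+\omega^2)/a_1$. Thus
$$\dot W\le-\frac{a_1}8W+\frac{2|d|^2}{K^2}.$$

By (7), the vectors $y_j-x^*$, $\eta_j-x^*$ and $\bar z-z^*$ have norm $O(\sum_{i\le m}|e_i|)$. The left side of the claimed estimate is therefore $O(W)$.

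At time zero, all $y_j$ equal $x^*$ and $\bar z=z^*$. As $\phi$ is Lipschitz, $W(0)=O(|z(0)-z^*|^2)$. Grönwall's inequality completes the proof. ∎

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Use Case I. Lemma 6 gives uniqueness and $\kappa>0$. For an arbitrary solution of (2) and (4), set
$$\eta_j(t)=\xi_j(t)-e^{-a_jt}(\xi_j(0)-x^*).$$
Then $\eta_j(0)=x^*$ and $\dot\eta_j=a_j(x-\eta_j)$, so $\eta_j(t)\in\Delta$. Proposition 7 applies with $d=K\sum_j(\xi_j-\eta_j)$. Since
$$|d(t)|\le Ke^{-a_1t}\sum_j|\xi_j(0)-x^*|,$$
the distance to the rest point is at most a constant times $e^{-a_1t/16}$ times its initial value. The filter is passive because each summand in (4) is positive real. ∎

**Proof of Theorem 2.** Suppose $S(x)DU(x)u=\lambda u$, with $\lambda>0$ and $u\ne0$ real. Then $u\in T$ and $\Pi DU(x)u=\lambda\Pi\operatorname{diag}(1/x)u$. By Cauchy–Schwarz, and because each block of $u$ sums to zero,
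$$\mu|u|^2\ge\lambda\sum_i\frac{u_i^2}{x_i}\ge\lambda\sum_p\|u^p\|_1^2\ge2\lambda|u|^2.$$
Thus $\rho\le\mu/2$.

*Part 1.* Use Case II. At $x=\sigma(y)$ we have
$$DF(y)+\theta I=(1+\theta)I-DU(x)S(x)/\epsilon.$$
This is nonsingular because $\epsilon(1+\theta)>\rho$. Lemma 6 gives a unique fixed point $z^*$ of $U\circ\sigma$, and hence a unique logit equilibrium.

Choose $h$ by (3) and (4), and put $\psi(s)=1+s/\gamma+h(s)$. Its $m$ poles cut the real line into $m+1$ intervals. On each interval, $\psi'>0$ and $\psi$ runs from $-\infty$ to $+\infty$. Since $\psi(0)=1$, its zeros $-\gamma_0,\dots,-\gamma_m$ are negative. Partial fractions give
$$\frac1{\psi(s)}=\sum_{j=0}^m\frac{\pi_j\gamma_j}{s+\gamma_j},\qquad \pi_j>0,\qquad\sum_j\pi_j=1.$$
Use these parameters in (5).

Given a solution of (5), put $u(t)=U(x(t))\in X$. Solve the auxiliary linear system
$$\dot z=\gamma\Big(u-z-K\sum_j(z-\eta_j)\Big),\qquad\dot\eta_j=a_j(z-\eta_j),\qquad z(0)=\eta_j(0)=z^*.$$
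Each state moves by a positive combination of its displacements toward $u$ and the other states. All states therefore remain in the ball $X$.

The transfer function from $u-z^*$ to $z-z^*$ is $1/\psi$. Consequently,
$$\sum_j\pi_jz_j(t)-z(t)=\sum_j\pi_je^{-\gamma_jt}(z_j(0)-z^*).$$
Hence $u=V(z)+d$, where $|d|$ is at most $L/\epsilon$ times the norm of the right side. By Proposition 7, $z-z^*$ decays exponentially. So do $u-z^*$ and every $z_j-z^*$. All these bounds are proportional to the initial distance from the rest point.

*Part 2.* Choose $x\in\Delta^\circ$, $\lambda>\epsilon$ and $u\neq0$ with $DU(x)S(x)u=\lambda u$. The shift $b=\epsilon\log x-U(x)$ makes $x$ a logit equilibrium. By the intermediate value theorem,
$$\frac\lambda\epsilon\sum_j\frac{\pi_j\gamma_j}{s+\gamma_j}=1$$
has a root $s>0$. The vector $\big(\gamma_ju/(s+\gamma_j)\big)_j$ is an eigenvector of the linearization of (5) with eigenvalue $s$. ∎

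## 5. Polymatrix games

Let $Y_\beta$ be the set of $y\in\mathbb R^n_{\ge0}$ with $0<\|y^p\|_1\le\beta$ for every player $p$. Let $R(y)$ be block diagonal with blocks
$$\operatorname{diag}(y^p)-\frac{y^p(y^p)^\top}{\|y^p\|_1},$$
and put $G(y)=\det(I-R(y)\Phi)$.

We use three elementary facts.

* For $x\in\Delta$, we have $R(\beta x)=\beta S(x)$.
* A block of $R(y)$ vanishes if $y^p$ has only one positive entry.
* If $y>0$, then $R(y)$ is the inverse of $\Pi\operatorname{diag}(1/y)$ on $T$.

By the last fact, $DF(x)+\theta I$ is nonsingular exactly when $G(y)\neq0$, where
$$y_i=(\epsilon/x_i+\theta)^{-1}. \tag{13}$$
This $y$ belongs to $Y_{1/\epsilon}$, and the inverse of $DF(x)+\theta I$ is $(I-R(y)\Phi)^{-1}R(y)$.

**Lemma 8.** *If $G\le0$ somewhere on $Y_\beta$, then for every $\beta'>\beta$ there is $x\in\Delta^\circ$ with $\det(I-\beta'S(x)\Phi)<0$. In particular, $\rho\ge1/\beta$.*

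*Proof.* Let the columns of $M$ be the indicator vectors of the players' action sets, and let $Y=\operatorname{diag}(y)$. Then
$$P(y):=\det\begin{pmatrix}I-Y\Phi&YM\\-M^\top&0\end{pmatrix}=G(y)\prod_p\|y^p\|_1. \tag{14}$$
To verify this, add $M^\top$ times the first block row to the second and take a Schur complement. Each $y_i$ occurs in only one row, so $P$ is affine in each $y_i$.

Choose $y\in Y_\beta$ of minimal support subject to $P(y)\le0$. Since $G(y)\ne1$, some block has at least two positive entries. Let $y_i$ be one of them. Setting $y_i=0$ makes $P$ positive, by minimality. So $P$ is strictly decreasing in $y_i$. Increasing $y_i$ slightly gives a point of $Y_{\beta'}$ with $P<0$.

Now choose $y\in Y_{\beta'}$ of minimal support subject to $P(y)<0$. In each block in turn, increase one positive entry until the block sums to $\beta'$. If this entry is the only positive one, $G$ is unchanged. Otherwise, minimality again shows that $P$ decreases. The support never changes, so minimality persists.

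We reach a point $\beta'x$ with $x\in\Delta$ and $G(\beta'x)<0$. By continuity, $x$ can be taken interior. A negative determinant forces a real eigenvalue of $S(x)\Phi$ above $1/\beta'$. Let $\beta'\downarrow\beta$. ∎

We also need the linearization of (2) at a logit equilibrium $x$. Eliminating the filter state shows that a number $s$ with $\operatorname{Re}s>0$ is an eigenvalue exactly when
$$\chi(s):=\det\Big((1+s/\gamma)I+\big(H(s)-DU(x)\big)S(x)/\epsilon\Big)=0. \tag{15}$$
For large real $s$, we have $\chi(s)>0$.

**Proof of Theorem 3.** *Part 1.* By Lemma 8, $G>0$ on $Y_{1/\epsilon}$. Thus (R) holds for every $b$. The set $R(Y_{1/\epsilon})$ is compact: each block extends continuously by zero at $y^p=0$, and that value is already attained. Hence $(I-R\Phi)^{-1}R$ is bounded on this set. This bounds $\kappa$ below independently of $b$, and Theorem 1 applies.

*Part 2.* Some $S(x)\Phi$ has a real eigenvalue $\lambda>\epsilon$, so $G(x/\lambda)=0$. Lemma 8 gives $\bar x\in\Delta^\circ$ with $\det(I-S(\bar x)\Phi/\epsilon)<0$. Take $b=\epsilon\log\bar x-\Phi\bar x$. Then $\bar x$ is a logit equilibrium with $\chi(0)<0$. So $\chi$ has a positive root for every filter.

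The map $z\mapsto z-U(\sigma(z))$ is a bounded perturbation of the identity and has degree $1$. Its zero $U(\bar x)$ has index $-1$. There must be another zero, and hence another logit equilibrium. ∎

## 6. Proof of Corollary 4

**Bimatrix games.** Expanding (14) by rows gives $P(y)=\sum_Ic_I\prod_{i\in I}y_i$, where
$$c_I=\det\begin{pmatrix}-\Phi_{II}&M_I\\-M_I^\top&0\end{pmatrix}.$$
This coefficient vanishes unless $I$ contains an action of each player. In that case, subtract each player's reference row and column from her other rows and columns. This gives
$$c_I=\det\begin{pmatrix}0&-\hat A\\-\hat B^\top&0\end{pmatrix}.$$
It is zero for a nonsquare subgame, $\det\hat A\det(-\hat B)$ for a square one, and $1$ for a pure profile. The hypothesis therefore gives $G\ge1$, so $\rho=0$.

For almost every $A$, all the determinants $\det\hat A$ are nonzero. The inequalities are then strict at $B=-A$ and persist in a neighbourhood. By contrast, monotone bimatrix games satisfy the linear equations $\hat A+\hat B=0$.

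**Cycles.** On $T$, the matrix $S(x)\Phi$ is a weighted cyclic permutation whose weights have negative product. Its characteristic polynomial is $\lambda^N+c$ with $c>0$. Hence $\rho=0$.

**Rock–paper–scissors.** Write the two strategies as $x,x'$, with payoff vectors $Ax'$ and $Ax$, where
$$A=\begin{pmatrix}0&-l&1\\1&0&-l\\-l&1&0\end{pmatrix}.$$
Suppose (R) fails at an anchored equilibrium. Put $d_i=\epsilon/x_i+\theta$. Let $u_k$ be the difference of the coordinate vectors numbered $k+1$ and $k+2$, with indices modulo $3$. At the point (13), the first player's block of $R$ is
$$R_1=\sum_k\alpha_ku_ku_k^\top,\qquad\alpha_k=\frac{d_k}{d_1d_2+d_2d_3+d_3d_1}.$$
Define $d'_k$, $\alpha'_k$ and $R_2$ likewise for the second player.

On the two-dimensional tangent space, $\det(R_1AR_2A)\ge0$. Singularity of $I-R_1AR_2A$ therefore implies $\operatorname{tr}(R_1AR_2A)\ge1$.

Direct calculation gives $u_k^\top Au_k=l-1$ and, for $j\ne k$,
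$$(u_j^\top Au_k)(u_k^\top Au_j)=-(2l+1)(l+2)\le-2(l-1)^2.$$
Consequently,
$$1\le(l-1)^2\Big(\sum_k\alpha_k\alpha'_k-2\sum_{j\ne k}\alpha_j\alpha'_k\Big). \tag{16}$$

Normalize $\alpha$ and $\alpha'$ to probability vectors. By (16), their inner product exceeds $2/3$. Each therefore has an entry above $2/3$. These entries have the same index, since otherwise the inner product would be below $1/3+1/3$. By cyclic symmetry, take that index to be $3$.

Put $D=d_1+d_2$ and $D'=d_1'+d_2'$. The bracket in (16) is at most $\alpha_3\alpha_3'<1/(DD')$. Thus
$$DD'<(l-1)^2,\qquad d_3>2D,\qquad d_3'>2D'. \tag{17}$$
The inequality $d_3>2D$ implies $x_3<x_2$, $\theta x_3<\epsilon/3$ and $x_3D<2\epsilon/3$.

For $i=2,3$, the anchored equation and $\log t\le t-1$ now give
$$\begin{aligned}(Ax')_i-(Ax')_1&\le\epsilon\log(x_2/x_1)+\theta(x_2-x_1+1)\\&\le x_2D-2\epsilon+\theta x_3\\&<(x_2-x_3)D.\end{aligned} \tag{18}$$
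Add the inequality for $i=3$ to $l$ times the one for $i=2$. The left side becomes $(1+l+l^2)(x_2'-x_3')$. Since $1+l+l^2\ge(1+l)|l-1|$,
$$|l-1|(x_2'-x_3')<(x_2-x_3)D.$$
The same holds with the players exchanged. Multiplying the two inequalities gives $(l-1)^2<DD'$, contradicting (17).

A failure of (R) for one population would give a failure for two, by duplicating the strategy, anchor and kernel vector.

**The examples of [1].** Examples 1, 4 and 5 are the games just treated, up to relabelling. Examples 7 and 9 are cycles. Examples 2, 3 and 6, and the first game of Example 8, are monotone. There remains the single-population game
$$\bar A=\begin{pmatrix}0&-3&1\\1&0&-2\\-3&1&0\end{pmatrix}.$$
Put $\nu=(\frac32,\frac12,\frac12)$ and $g_i=d_i-\nu_i$. In the basis $(1,0,-1),(0,1,-1)$, the bilinear form $\operatorname{diag}(d)-\bar A$ has determinant
$$g_1g_2+g_2g_3+g_3g_1+121/4.$$
Suppose this vanishes at an anchored equilibrium. Let $g_k$ be the largest entry, and put $i=k+1$, $j=k+2$.

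All entries of $g$ exceed $-3/2$. If $g_i+g_j\ge0$, the sum of the three products is at least $-9/4$, which is impossible. So $-2<g_i+g_j<0$ and $|g_ig_j|\le9/4$. It follows that $g_k>14$ and $\theta<1$, and hence $\epsilon>13x_k$.

The first two estimates in (18), applied to the actions $i,j$, give
$$(\nu_i+\nu_j)x_j-4x_k\le(\bar Ax)_j-(\bar Ax)_i\le(d_i+d_j)x_j-2\epsilon+\theta x_k.$$
Since $d_i+d_j<\nu_i+\nu_j$, we get $2\epsilon<5x_k$, a contradiction. ∎

## 7. Proof of Theorem 5

**Part 1.** For $0\le k\le2m$, put $r_k=2\epsilon\cdot16^k$. Take $2m+1$ disjoint copies of Jordan's game, and multiply the payoffs of copy $k$ by $r_k+2\epsilon$. Then $\rho=0$, and the uniform profile is the unique logit equilibrium.

Write the filter as $h=N/Q$, with $Q$ real, monic and Hurwitz of degree $m$, and $N(0)=0$. Common factors are allowed. The coefficients $q_0,\dots,q_m$ of $Q$ are positive. Put
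$$p(s)=\frac{2\epsilon}\gamma sQ(s)+N(s),\qquad\lambda_k=r_k+i\sqrt3\,(r_k+2\epsilon).$$
By (15), every root of $p-\lambda_kQ$ in the open right half-plane is an eigenvalue of the linearization. Suppose there are no such roots.

If a polynomial $\sum_jf_js^j$ has no root in that half-plane, then $\operatorname{Re}(f_{j+1}\overline{f_j})\ge0$ for every $j$. Indeed, suppose $f_j\ne0$. By Gauss–Lucas, the $j$th derivative has no root there either. Its logarithmic derivative at zero, $(j+1)f_{j+1}/f_j$, therefore has nonnegative real part.

Apply this to $p-\lambda_kQ$, and set $t_j=p_j/q_j$ for $0\le j\le m$. We have $t_0=0$. For every $k$ and every $j<m$, we obtain
$$t_m\ge r_k,\qquad(t_j-r_k)(t_{j+1}-r_k)\ge-(\operatorname{Im}\lambda_k)^2\ge-12r_k^2.$$
The $m$ segments with endpoints $t_j,t_{j+1}$ cover all $2m+1$ numbers $r_k$. One segment therefore contains three consecutive numbers $r_{k-1},r_k,r_{k+1}$. For that segment, the product above is at most $-\frac{225}{16}r_k^2<-12r_k^2$. This is a contradiction.

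**Part 2.** Take two triples of players with actions $\pm1$ and mean actions $\alpha_1,\alpha_2,\alpha_3$ and $\beta_1,\beta_2,\beta_3$. Player $p$ receives her own action multiplied by
$$\sum_{q\ne p}\alpha_q-2\beta_1\beta_2\beta_3\quad\text{in the first triple},\qquad\sum_{q\ne p}\beta_q+2\alpha_1\alpha_2\alpha_3\quad\text{in the second}.$$
These payoffs are multilinear, so they define a finite game.

At a logit equilibrium with $\epsilon=1$, the number $\operatorname{artanh}\alpha_p+\alpha_p$ is independent of $p$. Thus all $\alpha_p$ equal some $\alpha$, and likewise all $\beta_p$ equal some $\beta$. With $f(t)=\operatorname{artanh}t-2t$, the equilibrium equations are
$$f(\alpha)=-2\beta^3,\qquad f(\beta)=2\alpha^3.$$
They are invariant under $(\alpha,\beta)\mapsto(-\beta,\alpha)$. Any nonzero solution can therefore be rotated to one with $\alpha>0$ and $\beta\ge0$.

The function $f$ is convex on $[0,1)$, with $f(0)=0$ and $f(4/5)=\log3-8/5<0$. So $f(\beta)>0$ forces $\beta>4/5$. Then $f(\alpha)=-2\beta^3<-1$, which contradicts $f(\alpha)\ge-\alpha$. The uniform profile is the unique logit equilibrium.

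At this profile the cubic terms have zero derivative. Since each player filters only her own strategy, (15) splits into one factor for each triple. Each factor equals $-4$ at $s=0$ and is positive for large $s$. The linearization therefore has a positive eigenvalue. ∎
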